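\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Distinct values of reducible decomposable forms}
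\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integral form in $n\geq 2$ variables which is a product of $d$ rational linear forms, and suppose that the region $|F|\leq 1$ has finite volume. We prove that the number of integers in $[-Z,Z]$ represented by $F$ is asymptotic to an explicit multiple of $Z^{n/d}$. For factors in general position this covers every degree $d>n$, and it extends a theorem of Hooley on binary forms to any number of variables. The method also applies to decomposable forms with a suitable rational factor of degree $n$. As a consequence, almost every irreducible representation of a simple Lie algebra is determined by its dimension, up to outer automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of distinct integers represented by a \emph{decomposable form}, that is, by a non-zero form $F\in\bZ[x_1,\dots,x_n]$ which is a product of linear forms over $\bC$. Throughout, $n\geq 2$, the degree of $F$ is $d$, and $|x|$ is the sup norm. Put
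\[R_F(Z)=\#\{h\in F(\bZ^n): 0<|h|\leq Z\},\qquad N_F(Z)=\#\{x\in\bZ^n: 0<|F(x)|\leq Z\},\]
and let $V(F)$ be the volume of $\{x\in\bR^n:|F(x)|\leq 1\}$. We begin by recalling what is known about these quantities.

For irreducible binary forms of degree $d\geq 3$, Mahler \cite{Mah} proved that $N_F(Z)\sim V(F)Z^{2/d}$. The function $R_F(Z)$ is harder to handle, since one has to control how often a value is repeated. Erd\H{o}s and Mahler \cite{EM} showed that $R_F(Z)\gg Z^{2/d}$. Hooley obtained an asymptotic formula for a large class of cubic forms in \cite{Hoo1}, and for products of $d\geq 3$ distinct rational linear forms in \cite{Hoo2,Hoo3}. Heath-Brown \cite{HB} used his determinant method to bound the number of repeated values of a general binary form. Building on this, Stewart and Xiao \cite{SX} proved that $R_F(Z)\sim C_FZ^{2/d}$ for every binary form of degree $d\geq 3$ and non-zero discriminant.

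In more variables, Thunder \cite[Theorem 3]{Thu} proved that
\begin{equation}\label{volume}
V(F)<\infty\quad\text{and}\quad N_F(Z)\sim V(F)Z^{n/d}
\end{equation}
for every decomposable form of \emph{finite type}. This condition means that the restriction of $F$ to each non-zero rational subspace has finite volume; see Stewart \cite{Ste} for related work under a weaker condition. We know of no published asymptotic formula for $R_F(Z)$ when $n\geq 3$ and the $d>n$ factors are in general position. The difficulty lies in the equation $F(x)=F(y)$. It has $2n$ variables, and in a box of side $B$ one must show that only $o(B^n)$ points $x$ take part in non-trivial solutions. The determinant method has given such savings only for large degrees, even for diagonal forms. Thus Browning and Heath-Brown \cite{BHB} treat sums of three $d$-th powers for $d\geq 33$, and Salberger and Wooley \cite{SW} treat sums of $n$ such powers for $d\geq(2n-1)^{4n}$.

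Here we solve the problem for products of rational linear forms, with no condition on the degree beyond the finiteness of $V(F)$. Let
\[\Aut F=\{A\in \mathrm{GL}_n(\bQ):F\circ A=F\}.\]
This group is finite for all the forms in our theorems. The function
\[\nu(x)=\#\{A\in\Aut F: Ax\in\bZ^n\}\]
is then periodic on $\bZ^n$. We write $W_F$ for the mean value of $1/\nu(x)$, which is a positive rational number.

\begin{theorem}\label{MT1}
Let $F\in\bZ[x_1,\dots,x_n]$ be a product of $d$ non-zero linear forms with rational coefficients, and suppose that $V(F)<\infty$. Then
\begin{equation}\label{main}
R_F(Z)\sim W_FV(F)Z^{n/d}\qquad(Z\to\infty).
\end{equation}
In particular, \eqref{main} holds if $d>n$ and any $n$ of the factors are linearly independent.
\end{theorem}

The condition $d>n$ cannot be relaxed, since the volume is infinite when $d\leq n$.

The proof does not require every factor to be rational. Call a decomposable form \emph{connected} if its linear factors span the space of all linear forms and cannot be divided into two non-empty sets whose spans meet only in $0$. For instance, $d>n$ factors in general position give a connected form. A \emph{full factor} of $F$ is a divisor of degree $n$, with rational coefficients, whose $n$ linear factors are linearly independent.

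\begin{theorem}\label{MT2}
Let $F$ be a connected decomposable form with a full factor. If \eqref{volume} holds, for example if $F$ is of finite type, then so does \eqref{main}.
\end{theorem}

Both results come from the following theorem. Given forms $F$ and $H$, call a solution of $F(x)=H(y)$ \emph{trivial} if $y=Ax$ for some $A\in\mathrm{GL}_n(\bQ)$ with $H\circ A=F$.

\begin{theorem}\label{MT3}
Let $F$ and $H$ be decomposable forms of degree $d$ in $n$ variables, and suppose that $F$ is connected and has a full factor. Put
\[r=\binom{n+d-1}{d},\qquad \delta=\frac{1}{20n^2r}.\]
Let $E(B)$ be the number of $x\in\bZ^n$ with $|x|\leq B$ for which $F(x)=H(y)$ has a non-trivial solution $y\in\bZ^n$ with $|y|\leq B^{1+\delta}$. Then $E(B)=o(B^n)$.
\end{theorem}

Since general position is not assumed, we may apply Theorem \ref{MT1} to Weyl's dimension formula.

\begin{corollary}\label{Lie}
Let $\mathfrak g$ be a complex simple Lie algebra of rank at least $2$ and Coxeter number $h$, whose Dynkin diagram has $a$ automorphisms. There is a constant $c>0$ such that the number of irreducible representations of $\mathfrak g$ of dimension at most $Z$ is asymptotic to $cZ^{2/h}$, while the number of distinct dimensions among them is asymptotic to $(c/a)Z^{2/h}$. All but $o(Z^{2/h})$ of these representations share their dimension only with their twists by diagram automorphisms.
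\end{corollary}

The exponent $2/h$ for the number of representations was found by Larsen and Lubotzky \cite{LL}. In rank $2$ the count of distinct dimensions follows from the results on binary forms quoted above.

Our method needs the full factor, and it says nothing about irreducible forms of degree $d>n$. It is elementary apart from standard algebraic number theory and B\'ezout's theorem. In particular it does not use the proofs of Vojta's conjecture announced in December 2026, for which see the account in \cite{Lev}.

The paper is arranged as follows. In Section \ref{Prelim} we use the full factor to give $\bZ^n$ a ring structure. We write almost every $x$ as a product $\mu u$ with $u$ small, and split $E(B)$ into four parts. In Section \ref{Geom} we show that, once $\mu$ is fixed, the possible $y$ lie on few lattices and usually have small coordinates $w$ in them. The treatment of lattices with a short vector follows Greaves \cite{Gre} and its extension to decomposable forms by Xiao \cite{Xia}. Section \ref{Diff} contains a bound for integer points on non-linear cones. The main step is in Section \ref{Interp}: for most $\mu$, the single equation satisfied by the pairs $(u,w)$ forces a whole family of equations, which cut out a variety of dimension $n$ instead of $2n-1$. Theorems \ref{MT1} and \ref{MT2} and Corollary \ref{Lie} are deduced in Section \ref{Values}.

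\section{Preliminaries}\label{Prelim}

Until the end of Section \ref{Interp}, $F$ and $H$ are as in Theorem \ref{MT3} and $B$ is large. Implied constants may depend on $F$, $H$ and $\ep$. We shall often use the following elementary fact: if $U_1,\dots,U_n\geq U\geq 1$, then a non-zero polynomial of degree $D$ vanishes at a proportion
\begin{equation}\label{zeros}
O(D/U)
\end{equation}
of the integer points of the box $|u_j|\leq U_j$ $(1\leq j\leq n)$.

\begin{lemma}\label{finite}
Every complex matrix $A$ with $H\circ A=F$ is invertible. There are only finitely many complex matrices $A$ with $F\circ A=F$.
\end{lemma}

\begin{proof}
The linear factors of $H\circ A$ vanish on $\ker A$, while those of $F$ have no common non-zero root. This proves the first claim. It follows that the matrices with $F\circ A=F$ form a group, which permutes the lines spanned by the factors of $F$. If $A$ fixes each of these lines, then each factor is an eigenvector for $L\mapsto L\circ A$. Distinct eigenspaces are independent, so connectedness forces all the eigenvalues to agree. Hence $A$ is a scalar, and this scalar is a $d$-th root of unity.
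\end{proof}

We next normalize the two forms. A full factor of $F$ is a rational multiple of $\prod_{i=1}^s\Nm_{K_i/\bQ}(\ell_i(x))$, where $K_i$ is a number field of degree $n_i$, the linear form $\ell_i$ has coefficients in $\cO_{K_i}$, and $n_1+\dots+n_s=n$. Put
\[K=K_1\times\dots\times K_s,\qquad \cO=\cO_{K_1}\times\dots\times\cO_{K_s},\qquad \Nm=\Nm_{K/\bQ}.\]
We identify $\cO$ with $\bZ^n$ by choosing an integral basis of each $K_i$. The conjugates of the $\ell_i$ are linearly independent, so $\ell=(\ell_1,\dots,\ell_s)$ is an isomorphism $\bQ^n\to K$, and it maps $\bZ^n$ into $\cO$. It is enough to prove Theorem \ref{MT3} for $F\circ\ell^{-1}$ in place of $F$. We may also multiply both forms by the same positive integer. We may therefore assume that $F$ is a form on $\cO$ and that
\begin{equation}\label{normal}
F(x)=\Nm(x)F_1(x),\qquad H(y)=M_1(y)\cdots M_d(y).
\end{equation}
Here $F_1$ has integer coefficients, and the $M_j$ are linear forms over the ring of integers $\cO_\Omega$ of a number field $\Omega$. We write $x^{(i)}$ for the component of $x\in K$ in $K_i$.

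Fix $\eta$ with $0<\eta<\delta$, and put
\begin{equation}\label{params}
X=B^{1-2n\delta},\qquad Y=B^{1+\delta},\qquad Q=B^{(2n+2)\delta}.
\end{equation}
Let $\cP_i$ be the set of principal prime ideals of $\cO_{K_i}$ with norm in $(B^\eta,B^\delta]$. Let $E_1(B)$ be the number of $x\in\cO$ with $|x|\leq B$ such that either $F(x)=0$ or, for some $i$, no member of $\cP_i$ divides $x^{(i)}$.

Suppose that $|x|\leq B$ and that $x$ is not counted by $E_1(B)$. For each $i$ choose $\fp_i\in\cP_i$ dividing $x^{(i)}$, and let $T_i$ be the least power of $2$ with $T_i^{n_i}\geq\Nm\fp_i$. Thus
\begin{equation}\label{Trange}
B^{\eta/n}\leq T_i\leq 2B^\delta .
\end{equation}
By Dirichlet's unit theorem, $\fp_i$ has a generator all of whose conjugates have absolute value $\asymp T_i$. Hence $x=\mu u$, where $\mu$ and $u$ belong respectively to the sets
\begin{align*}
\cM&=\{\mu\in\cO:|\mu^{(i)}|\leq CB/T_i\text{ for all }i\},\\
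\cU&=\{u\in\cO:|u^{(i)}|\leq CT_i\text{ for all }i\},
\end{align*}
and $C\geq 1$ depends only on $K$ and its basis. There are $O((\log B)^s)$ choices for $\BT=(T_1,\dots,T_s)$. For each of them
\begin{equation}\label{sizes}
\#\cM\cdot\#\cU\ll B^n,\qquad \#\cU\ll B^{n\delta},\qquad \cU\subset[-Q,Q]^n .
\end{equation}

We shall discard two kinds of $\mu$. First, to each positive integer $m$ and each factorization $m\cO_\Omega=\fm_1\cdots\fm_d$ into integral ideals we attach the lattice
\[\Lambda=\{y\in\bZ^n:M_j(y)\in\fm_j\text{ for }1\leq j\leq d\}.\]
It contains $m\bZ^n$, and so has rank $n$. We call $\Lambda$ \emph{admissible} for $m$ if it contains a point $y$ with $|y|\leq Y$ and $H(y)\neq 0$. We call $m$ \emph{skew} if some lattice admissible for $m$ contains a point $z$ with $0<|z|\leq X$.

Second, for $w\in\bZ^n$ let $v(w)\in\bZ^r$ be the vector of all monomials of degree $d$ in $w$. A \emph{circuit} is a set $\Sigma$ of pairs $(u,w)\in\cO\times\bZ^n$ with $|u|,|w|\leq Q$, such that the family $(v(w))_{(u,w)\in\Sigma}$ is linearly dependent but every proper subfamily is independent. A circuit has at most $r+1$ elements, and carries a non-trivial relation $\sum_{\Sigma}c_{u,w}v(w)=0$ which is unique up to scaling. Define
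\begin{equation}\label{Phi}
\Phi_\Sigma(\xi)=\sum_{(u,w)\in\Sigma}c_{u,w}F(\xi u)\qquad(\xi\in K).
\end{equation}
This is either zero or a form of degree $d$ in the coordinates of $\xi$. We call $\mu$ \emph{special} if $\Phi_\Sigma(\mu)=0$ for some circuit $\Sigma$ such that $\Phi_\Sigma$ is not identically zero.

Now consider the pairs $(\mu,u)\in\cM\times\cU$ for which $F(\mu u)\neq 0$ and $F(\mu u)=H(y)$ has a non-trivial solution with $|y|\leq Y$. Let $E_2(\BT)$ count those for which $|\Nm\mu|$ is skew, let $E_3(\BT)$ count those for which $\mu$ is special, and let $E_4(\BT)$ count the rest. Then
\begin{equation}\label{split}
E(B)\leq E_1(B)+\sum_{\BT}\bigl(E_2(\BT)+E_3(\BT)+E_4(\BT)\bigr).
\end{equation}
We shall save a power of $B$ in each term of the sum. The first term is small when $\eta$ is small, by Tur\'an's variance argument.

\begin{lemma}\label{E1}
We have $\limsup_{B\to\infty}B^{-n}E_1(B)\ll 1/\log(\delta/\eta)$, with an implied constant independent of $\eta$.
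\end{lemma}

\begin{proof}
There are $O(B^{n-1})$ points with $F(x)=0$. Fix $i$, and let $h_i$ be the class number of $K_i$. By Landau's theorem \cite{Lan}, the number of principal prime ideals of norm at most $t$ is asymptotic to $t/(h_i\log t)$. Hence
\[\sum_{\fp\in\cP_i}\frac{1}{\Nm\fp}=\lambda+o(1),\qquad \lambda=\frac{\log(\delta/\eta)}{h_i}.\]
If $\mathfrak a$ is an ideal of norm $q\leq B^{2\delta}$, then the condition $x^{(i)}\in\mathfrak a$ depends only on $x$ modulo $q$. It therefore holds for a proportion $1/q+O(1/B)$ of the points with $|x|\leq B$. Let $\omega(x)$ be the number of members of $\cP_i$ dividing $x^{(i)}$. Since $\#\cP_i\ll B^\delta$, the mean of $\omega$ is $\lambda+o(1)$, and the mean of $\omega^2$ is at most $\lambda^2+\lambda+o(1)$. By Chebyshev's inequality, the proportion of $x$ with $\omega(x)=0$ is at most $1/\lambda+o(1)$.
\end{proof}

\section{Geometry of Numbers}\label{Geom}

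The aim of this section is to estimate $E_2(\BT)$, and to put coordinates on the points $y$ that arise in $E_4(\BT)$. As in \cite{Gre} and \cite{Xia}, we count skew moduli through their short vectors. A short vector may be a zero of $H$, and the admissibility condition is there to deal with this case.

\begin{lemma}\label{E2}
For every $\ep>0$ we have $E_2(\BT)\ll B^{n-\delta+\ep}$.
\end{lemma}

\begin{proof}
Let $m$ be skew, and take $y,z\in\Lambda$ as in the definitions. Put $J=\{j:M_j(z)=0\}$. The element
\[\beta=\prod_{j\in J}M_j(y)\prod_{j\notin J}M_j(z)\]
is non-zero and lies in $\fm_1\cdots\fm_d=m\cO_\Omega$. So $m$ divides the norm of $\beta$, which is a non-zero integer of size $B^{O(1)}$. Each $\beta$ therefore gives $O(B^\ep)$ values of $m$.

Fix $J$. Let $S$ be the space of rational vectors on which $M_j$ vanishes for all $j\in J$, and let $k\geq 1$ be its dimension. Since $z\in S$, there are $O(X^k)$ choices for $z$. The numbers $M_j(y)$ with $j\in J$ depend only on the class of $y$ in $\bZ^n/(\bZ^n\cap S)$, and there are $O(Y^{n-k})$ choices for this class. As $X\leq Y$, the number of skew integers is
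\[\ll XY^{n-1}B^\ep=B^{n-(n+1)\delta+\ep}.\]

Given $m$, there are $O(B^\ep)$ elements $\mu\in\cM$ with $|\Nm\mu|=m$. Indeed, there are $O(B^\ep)$ choices for the ideal $\mu\cO$. Two of its generators in $\cM$ differ by a unit whose conjugates have logarithms of size $O(\log B)$, and there are $O((\log B)^n)$ such units. The lemma follows on multiplying by $\#\cU\ll B^{n\delta}$ and renaming $\ep$.
\end{proof}

\begin{lemma}\label{coords}
Let $\mu\in\cM$, and suppose that $m=|\Nm\mu|$ is non-zero and not skew. Then there is a set of $O(B^\ep)$ non-singular integer matrices $\gamma$ with the following property. Whenever $u\in\cO$ and $y\in\bZ^n$ satisfy
\[F(\mu u)=H(y)\neq 0,\qquad |y|\leq Y,\]
we have $y=\gamma w$ for one of these matrices and some $w\in\bZ^n$ with $|w|\leq Q$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $m$ divides $M_1(y)\cdots M_d(y)$. Unique factorization of ideals gives $m\cO_\Omega=\fm_1\cdots\fm_d$ with $M_j(y)\in\fm_j$ for all $j$. So $y$ lies in a lattice admissible for $m$. Since $m\ll B^n$, the divisor bound shows that there are $O(B^\ep)$ such lattices.

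Every lattice of rank $n$ has a basis $b_1,\dots,b_n$ such that $y=\sum w_ib_i$ implies $|w_i|\ll_n|y|/|b_i|$; see Davenport \cite[Lemma 5]{Dav}. For each admissible lattice let $\gamma$ be the matrix with these columns. Since $m$ is not skew we have $|b_i|>X$, and so $|w|\ll Y/X=QB^{-\delta}$.
\end{proof}

\section{Divided differences}\label{Diff}

The coordinates $w$ given by Lemma \ref{coords} may be much larger than those of $u$. We therefore need a bound for integer points on a cone which allows one variable to be very long, and which is uniform in the coefficients. The argument by divided differences goes back to D\"orge \cite{Dor}; compare also Bombieri and Pila \cite{BP}.

\begin{proposition}\label{cone}
Let $D,k\geq 2$ be integers. Let $\Psi\in\bC[u_1,\dots,u_n,w]$ be an irreducible form with $2\leq\deg\Psi\leq D$ which involves the variable $w$. Let $\cU$ be the set of integer points of a box $|u_j|\leq U_j$, where $U_j\geq U\geq 1$ for all $j$, and suppose that $1\leq Q\leq U^{k/4}$. Then the number of $u\in\cU$ such that $\Psi(u,w)=0$ for some integer $w$ with $|w|\leq Q$ is
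\[O_{n,D,k}\bigl(U^{-1/(2k)}\,\#\cU\bigr).\]
\end{proposition}

\begin{proof}
In this proof the constants depend only on $n,D,k$. If $\Psi$ is not a multiple of a real polynomial, then it is coprime to its complex conjugate. The points $u$ in question are then zeros of the resultant of these two polynomials with respect to $w$, and \eqref{zeros} suffices. So we assume that $\Psi$ is real.

Regard $w$ as an algebraic function of $u$. Suppose that $\partial^{k+1}w/\partial u_j^{k+1}=0$ for every $j$. Then a local branch of $w$ is a polynomial $g(u)$, and $\Psi$ is a constant multiple of $w-g(u)$. This is impossible, as $\Psi$ is homogeneous of degree at least $2$. We may thus suppose that $\partial^{k+1}w/\partial u_1^{k+1}\neq 0$. Implicit differentiation gives
\[\frac{\partial^lw}{\partial u_1^l}=\frac{R_l(u,w)}{\Psi_w(u,w)^{2l-1}}\qquad(1\leq l\leq k+1),\]
where the $R_l$ are polynomials of bounded degree, none of them divisible by $\Psi$. Let $\Delta(u)$ be the resultant in $w$ of $\Psi$ and $\Psi_wR_1R_kR_{k+1}$, multiplied by the leading coefficient of $\Psi$ in $w$. It is a non-zero polynomial of bounded degree, so by \eqref{zeros} we may discard the points with $\Delta(u)=0$.

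Fix $u_2,\dots,u_n$ such that $\Delta$ does not vanish identically in $t=u_1$. Its real zeros cut the line into $O(1)$ open intervals. On each such interval $I$ the roots of $\Psi$ in $w$ are simple, and the real roots are given by at most $D$ analytic functions $f(t)$. None of $f'$, $f^{(k)}$, $f^{(k+1)}$ vanishes on $I$, so both $f$ and $|f^{(k)}|$ are monotonic there.

Fix $I$ and $f$. Let $t_1<\dots<t_M$ be the integers of $I\cap[-U_1,U_1]$ at which $f$ takes an integer value in $[-Q,Q]$. Put $h=U^{1/(2k)}$. It is enough to show that $M\ll U_1/h$.

Call an index $i\leq M-k$ \emph{close} if $t_{i+k}-t_i\leq h$. At most $2kU_1/h$ indices $i\leq M-k$ are not close. If $i$ is close, then the divided difference of $f$ at $t_i,\dots,t_{i+k}$ is a rational number with denominator at most $h^{k(k+1)/2}\leq h^{k^2}$. It equals $f^{(k)}(\tau_i)/k!$ for some $\tau_i\in[t_i,t_{i+k}]$, and so is non-zero. Hence $|f^{(k)}(\tau_i)|\geq h^{-k^2}$.

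Suppose that close indices exist, and let $\tau$ and $\tau'$ be the least and greatest of the $\tau_i$. By monotonicity, $|f|\leq Q$ and $|f^{(k)}|\geq h^{-k^2}$ throughout $[\tau,\tau']$. Taking the $k$-th difference of $f$ with step $(\tau'-\tau)/k$, we find that
\[\Bigl(\frac{\tau'-\tau}{k}\Bigr)^kh^{-k^2}\leq 2^kQ.\]
Thus $\tau'-\tau\ll Q^{1/k}h^k\leq U^{3/4}$. For a close index, $t_i$ lies in $[\tau-h,\tau']$, so there are $O(U^{3/4})$ close indices. Since $U^{3/4}\leq U_1/h$, the proof is complete.
\end{proof}

\section{Interpolation}\label{Interp}

In this section we estimate $E_3(\BT)$ and $E_4(\BT)$. The underlying principle, familiar from \cite[Theorem 4]{HB}, is that an equation with many small solutions either has constrained coefficients or shares those solutions with other equations. The first alternative corresponds to special $\mu$.

\begin{lemma}\label{E3}
We have $E_3(\BT)\ll B^{n-1/2}$.
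\end{lemma}

\begin{proof}
A connected form has $d>n\geq 2$, so $r\geq 4$. By \eqref{params} and the choice of $\delta$, the number of circuits is $O(Q^{2n(r+1)})=O(B^{3/8})$. Every side of the box $\cM$ is $\gg B^{1-\delta}$. By \eqref{zeros}, a non-zero form $\Phi_\Sigma$ therefore vanishes on a proportion $O(B^{\delta-1})$ of $\cM$. The lemma now follows from \eqref{sizes}, since $3/8+\delta<1/2$.
\end{proof}

For the rest of the section, fix $\mu\in\cM$ with $\Nm\mu\neq 0$ which is not special, and fix an integer matrix $\gamma$. Put
\[\cS=\{(u,w)\in\cU\times\bZ^n:|w|\leq Q,\ F(\mu u)=H(\gamma w)\}.\]

\begin{lemma}\label{family}
For every $\xi\in K$ there is a rational form $P_\xi$ of degree $d$, possibly zero, such that $F(\xi u)=P_\xi(w)$ for all $(u,w)\in\cS$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\cS$ be a circuit. Since $H(\gamma w)$ is a linear function of $v(w)$, we have
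\[\Phi_\Sigma(\mu)=\sum_{(u,w)\in\Sigma}c_{u,w}H(\gamma w)=0.\]
As $\mu$ is not special, $\Phi_\Sigma$ vanishes identically. The relations carried by circuits span the space of all linear relations in the family $(v(w))_{(u,w)\in\cS}$. So, for each $\xi$, every such relation is also satisfied by the numbers $F(\xi u)$. Hence there is a linear map $\bQ^r\to\bQ$ taking $v(w)$ to $F(\xi u)$ for all $(u,w)\in\cS$, and this map is the required form.
\end{proof}

We may take $P_\mu=H\circ\gamma$. Then $\cS$ is contained in the algebraic set
\[\cV=\{(u,w)\in(K\otimes\bC)\times\bC^n:F(\xi u)=P_\xi(w)\text{ for all }\xi\in K\}.\]
The equations are homogeneous, so the irreducible components of $\cV$ are cones. By B\'ezout's inequality, the sum of their degrees is at most some $D=D(n,d)$, however many equations there are. We shall also use the facts that linear projection does not increase degree, and that a proper subvariety of degree at most $D$ lies on a hypersurface of degree at most $D$. For all of this see \cite{Hei}.

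\begin{lemma}\label{dimension}
An irreducible component of $\cV$ on which $\Nm u$ does not vanish identically has dimension at most $n$.
\end{lemma}

\begin{proof}
Suppose that $(u,w)$ and $(u',w)$ lie on $\cV$ and that $\Nm u\neq 0$. Then $F(\xi u)=F(\xi u')$ for all $\xi\in K$, and hence for all $\xi\in K\otimes\bC$. So multiplication by $u'/u$ preserves $F$. By Lemma \ref{finite}, there are finitely many possibilities for $u'/u$. The projection $(u,w)\mapsto w$ therefore has finite fibres on the part of $\cV$ where $\Nm u\neq 0$.
\end{proof}

\begin{proposition}\label{cell}
There is a number $c=c(n,\eta)>0$ with the following property. The number of $u$ for which there exists $(u,w)\in\cS$ such that $(x,y)=(\mu u,\gamma w)$ is a non-trivial solution is $O_\eta(B^{-c}\,\#\cU)$, uniformly in $\mu$ and $\gamma$.
\end{proposition}

\begin{proof}
Put $U=B^{\eta/n}$ and $k=\lceil 4n/\eta\rceil$. By \eqref{Trange}, every half-side of $\cU$ is at least $U$, and $Q\leq B\leq U^{k/4}$. We take $c=\eta/(2kn)$, so that $B^{-c}=U^{-1/(2k)}$. There are at most $D$ components of $\cV$, and we treat the points of $\cS$ on each component $\cV_0$ separately.

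If the projection of $\cV_0$ to the $u$-space is not dominant, then the relevant $u$ lie on a hypersurface of degree at most $D$, and \eqref{zeros} applies. Suppose that it is dominant. Then $\dim\cV_0=n$ by Lemma \ref{dimension}. For each $i$, the closure of the image of $\cV_0$ under $(u,w)\mapsto(u,w_i)$ is an irreducible cone of dimension $n$ in $\bC^{n+1}$. It is defined by an irreducible form $\Psi_i(u,w_i)$ of degree at most $D$, which involves $w_i$ by dominance. If some $\Psi_i$ has degree at least $2$, then Proposition \ref{cone} gives the required bound.

Otherwise $\cV_0$ is the graph of a linear map $w=A_0u$. Since $P_\mu=H\circ\gamma$, we have
\[F(\mu u)=H(\gamma A_0u)\]
identically in $u$. If the points $u$ coming from $\cS\cap\cV_0$ lie in a hyperplane, then \eqref{zeros} applies again. If they do not, then $A_0$ takes a basis of integer vectors to integer vectors, and so is rational. The rational linear map $A:x\mapsto\gamma A_0(\mu^{-1}x)$ then satisfies $H\circ A=F$, and it is invertible by Lemma \ref{finite}. Every point of $\cS\cap\cV_0$ has $\gamma w=A(\mu u)$, and so gives a trivial solution.
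\end{proof}

\begin{proof}[Proof of Theorem \ref{MT3}]
Sum the bound of Proposition \ref{cell} over the matrices $\gamma$ of Lemma \ref{coords}, and then over $\mu$. By \eqref{sizes}, this gives $E_4(\BT)\ll_\eta B^{n-c+\ep}$. Together with Lemmas \ref{E2} and \ref{E3}, this shows that the sum over $\BT$ in \eqref{split} is $o(B^n)$ for each fixed $\eta$. By Lemma \ref{E1},
\[\limsup_{B\to\infty}B^{-n}E(B)\ll\frac{1}{\log(\delta/\eta)}.\]
The left side does not depend on $\eta$, and we let $\eta$ tend to $0$.
\end{proof}

\section{Counting the values}\label{Values}

We now drop the normalization \eqref{normal} and return to the original coordinates. For $\kappa>0$ let $V_\kappa$ be the volume of $\{x\in\bR^n:|x|\leq\kappa,\ |F(x)|\leq 1\}$, so that $V_\kappa\to V(F)$ as $\kappa\to\infty$. Put
\[\cX_\kappa=\{x\in\bZ^n:|x|\leq\kappa Z^{1/d},\ 0<|F(x)|\leq Z\}.\]
The region defining $V_\kappa$ is bounded and Jordan measurable. So, for fixed $\kappa$ and $q$, each residue class modulo $q$ contains $(q^{-n}V_\kappa+o(1))Z^{n/d}$ points of $\cX_\kappa$.

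\begin{proof}[Proof of Theorem \ref{MT2}]
The group $\Aut F$ is finite by Lemma \ref{finite}. Choose $C_0\geq 1$ with $|Ax|\leq C_0|x|$ for all $A\in\Aut F$. Fix $\kappa$, put $B=C_0\kappa Z^{1/d}$, and let $m(x)$ be the number of $y\in\bZ^n$ with $|y|\leq B$ and $F(y)=F(x)$. The number of values taken by $F$ on $\cX_{C_0\kappa}$ is the sum of $1/m(x)$ over that set. Hence
\[0\leq R_F(Z)-\sum_{x\in\cX_\kappa}\frac{1}{m(x)}\leq N_F(Z)-\#\cX_\kappa=(V(F)-V_\kappa+o(1))Z^{n/d}.\]
Only $O(B^{n-1})$ points of $\cX_\kappa$ are fixed by an element of $\Aut F$ other than the identity. By Theorem \ref{MT3} with $H=F$, it follows that $m(x)=\nu(x)$ for all but $o(Z^{n/d})$ points of $\cX_\kappa$. Since $\nu$ is periodic,
\[\sum_{x\in\cX_\kappa}\frac{1}{m(x)}=(W_FV_\kappa+o(1))Z^{n/d}.\]
Letting $\kappa\to\infty$ gives \eqref{main}.
\end{proof}

We shall need the following standard criterion, whose short proof we include.

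\begin{lemma}\label{criterion}
Let $F$ be a product of $d$ non-zero real linear forms. Suppose that, for $1\leq k<n$, every $k$-dimensional space of linear forms contains fewer than $kd/n$ of the factors, counted with multiplicity. Then $V(F)<\infty$.
\end{lemma}

\begin{proof}
The hypothesis implies that the factors span. By homogeneity, $V(F)$ is a constant multiple of the integral of $|F(x)|^{-n/d}$ over $1\leq|x|\leq 2$. Given such an $x$, choose factors $L_1,\dots,L_n$ in turn, so that $z_i=|L_i(x)|$ is least among the factors outside the span of $L_1,\dots,L_{i-1}$. Then $z_1\leq\dots\leq z_n$ and $z_n\asymp 1$. Let $e_i$ be the number of factors in the span of $L_1,\dots,L_i$, with $e_0=0$. We have $|F(x)|\geq\prod_iz_i^{e_i-e_{i-1}}$.

There are finitely many choices of $L_1,\dots,L_n$. For each of them we integrate $\prod_iz_i^{-n(e_i-e_{i-1})/d}$ over $z_1,\dots,z_{n-1}$ in this order. The first $k$ integrations produce a multiple of $z_{k+1}^{k-ne_k/d}$, and they converge because all these exponents are positive.
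\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
The last assertion follows from the first and Lemma \ref{criterion}. For the first, we check the hypotheses of Theorem \ref{MT2}.

The factors span, since otherwise the region $|F|\leq 1$ would be invariant under translation along a line. So $n$ of them are independent, and their product is a full factor. If $F$ were not connected, then a rational change of variables would give $F=F'(x')F''(x'')$, in disjoint non-empty sets of variables. If $F'$ has degree $d'$ in $n'$ variables, then $V(F)$ would be a positive multiple of
\[V(F')\int|F''(x'')|^{-n'/d'}\,dx''.\]
This is infinite, because the integrand is positive and homogeneous. So $F$ is connected.

It remains to verify \eqref{volume}. Write $F$ as a constant multiple of $L_1\cdots L_d$, where the $L_j$ have integer coefficients. Choose $0<c_0<1/2$ such that $|L_j(z)|\leq 1$ for all $j$ whenever $|z|\leq c_0$. If $x\in\bZ^n$ and $F(x)\neq 0$, then $|L_j(x)|\geq 1$, and so $|F(x+z)|\leq 2^d|F(x)|$ for $|z|\leq c_0$. These cubes about the points $x$ are disjoint. Comparing volumes, we obtain
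\begin{equation}\label{tail}
N_F(Z)-\#\cX_\kappa\ll(V(F)-V_{\kappa/4})Z^{n/d}
\end{equation}
uniformly for $\kappa,Z\geq 1$. This gives \eqref{volume} on letting first $Z$ and then $\kappa$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lie}]
We use standard facts on root systems from \cite[Chapter VI]{Bou}. Let $n$ be the rank and $\cW$ the Weyl group. Identify the weight lattice with $\bZ^n$, and put
\[F(x)=\prod_{\alpha>0}\langle x,\alpha^\vee\rangle .\]
This form has degree $d=nh/2$. If $\rho$ is half the sum of the positive roots, then the representation of highest weight $\lambda$ has dimension $F(\lambda+\rho)/F(\rho)$.

The coroots lying in a subspace of dimension $k$, where $1\leq k<n$, form a system conjugate to one generated by at most $k$ simple coroots. The Coxeter number of an irreducible system is one more than the height of its highest root. So each component of this subsystem has Coxeter number less than $h$, and the subsystem has fewer than $kh/2=kd/n$ positive elements. By Lemma \ref{criterion}, $V(F)<\infty$, and so \eqref{volume} and \eqref{main} hold.

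Let $\Gamma$ be the group of $A\in\mathrm{GL}_n(\bQ)$ with $F\circ A=\pm F$. It contains the automorphism group of the root system, which has order $a\,\#\cW$. Reflections change the sign of $F$, so $\Aut F$ has index $2$ in $\Gamma$, and $\Gamma$ is finite. Hence $\Gamma$ preserves an inner product. This inner product is $\cW$-invariant, and so is the standard one up to scaling. An element of $\Gamma$ permutes the root hyperplanes, and therefore sends each root $\alpha$ to $t\beta$, with $\beta$ a root and $t\in\bQ$. Comparing lengths gives $t^2\in\{1,2^{\pm1},3^{\pm1}\}$, whence $t=\pm1$. Thus $\Gamma$ is the automorphism group of the root system. In particular it preserves $\bZ^n$, and $W_F=2/(a\,\#\cW)$.

Each $x\in\bZ^n$ with $F(x)\neq 0$ is uniquely of the form $\sigma(\lambda+\rho)$, with $\sigma\in\cW$ and $\lambda$ dominant. So there are $N_F(F(\rho)Z)/\#\cW$ irreducible representations of dimension at most $Z$, and they have $R_F(F(\rho)Z)/2$ distinct dimensions. This gives both asymptotic formulae, with
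\[c=V(F)F(\rho)^{2/h}/\#\cW.\]
By \eqref{tail}, only $o(Z^{2/h})$ of the weights $\lambda+\rho$ lie in a given proper subspace. The representations therefore fall into $(c/a+o(1))Z^{2/h}$ orbits under the diagram automorphisms. The number of orbits and the number of dimensions differ by $o(Z^{2/h})$, so only $o(Z^{2/h})$ orbits share their dimension with another orbit.
\end{proof}

\end{document}
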